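\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{statement}{Statement}

\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}

\numberwithin{equation}{section}

\begin{document}

\title[Smoothness of the electron density]{A commutator proof of the
smoothness of electron densities away from the nuclei}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  We give a short proof that the densities of a molecular eigenfunction
  are smooth away from the nuclei. It rests on Hardy's inequality and
  integration by parts, and needs neither a decomposition into clusters
  nor a change of variables.
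\end{abstract}

\maketitle

\section{Introduction and Statement of the Results.}

Let $L$ nuclei with charges $Z_1,\dots,Z_L>0$ be fixed at distinct points
$R_1,\dots,R_L\in\R^3$. Up to an additive constant, the Hamiltonian of $N$
electrons in their field is
\begin{equation}
  \label{eq:H}
  H=-\Delta+V,\qquad
  V=-\sum_{j=1}^N\sum_{l=1}^L\frac{Z_l}{|x_j-R_l|}
    +\sum_{1\le i<j\le N}\frac{1}{|x_i-x_j|}.
\end{equation}
Here $\mathbf x=(x_1,\dots,x_N)\in\R^{3N}$, and the domain of $H$ is
$W^{2,2}(\R^{3N})$. Let $\psi\neq0$ be a real eigenfunction,
\begin{equation}
  \label{eq:eigen}
  H\psi=E\psi .
\end{equation}
The eigenvalue may be embedded, and no permutation symmetry is required.
By a theorem of Kato~\cite{Kato57}, $\psi$ is continuous.

Write $\psi_j(x)$ for $\psi$ with $x_j=x$, and $\psi_{i,j}(x,x')$ for
$\psi$ with $x_i=x$ and $x_j=x'$. Let $d\hat x_j$ and $d\hat x_{i,j}$
denote integration over the remaining variables. The {\bf one-electron
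density matrix} and the {\bf two-electron density} are
\begin{equation}
  \label{eq:densities}
  \gamma_1(x,x')=\sum_{j=1}^N\int\psi_j(x)\psi_j(x')\,d\hat x_j,\qquad
  \rho_2(x,x')=\sum_{i\ne j}\int\psi_{i,j}^2\,d\hat x_{i,j}.
\end{equation}
Their diagonal values are the {\bf one-electron density}
$\rho(x)=\gamma_1(x,x)$ and the function $n(x)=\rho_2(x,x)$.

Although $\psi$ has cusps where particles meet, $\rho$ is smooth away from
the nuclei. This was proved by Fournais, M. and T. Hoffmann-Ostenhof and
\O stergaard S\o rensen~\cite{FHHS1}, who later gave a proof in Sobolev
spaces without any decay assumption~\cite{FHHS2}, and then proved
analyticity~\cite{FHHS3}. These papers, and that of Hearnshaw and
Sobolev~\cite{HS} on $\gamma_1$, sort the electrons into clusters by a
partition of unity and differentiate $\psi$ with respect to the centre of
mass of a cluster. A second method is due to Jecko~\cite{Jecko}, and was
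extended by Jecko and No\^us~\cite{JN1}. It freezes the singularities of
$V$ by an $x$-dependent diffeomorphism, taken from Hunziker~\cite{Hunziker}
and Klein, Martinez, Seiler and Wang~\cite{KMSW}. This turns
\eqref{eq:eigen} into an elliptic equation with variable coefficients,
which is then treated with a pseudodifferential parametrix. Recently
Lauritsen, Lewin and Oldenburg~\cite{LLO} observed that no localisation is
needed if the external potential is analytic everywhere, since one can then
translate all the electrons together. Their argument does not cover point
nuclei.

Here we differentiate \eqref{eq:eigen} along the vector fields
$\sum_jv(x_j)\cdot\nabla_j$, where $v$ vanishes at the nuclei. This can be
done arbitrarily often on all of $\R^{3N}$. There are no clusters and no
diffeomorphisms, and the only elliptic regularity used in the induction is
that $u,\Delta u\in L^2$ implies $u\in W^{2,2}$. A single integration by
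parts formula then deals with $\rho$, $n$, $\rho_2$ and $\gamma_1$
together, for molecules as well as atoms. We do not address analyticity.

As in \cite{FHHS1}, we suppose that there are $c,\lambda>0$ with
\begin{equation}
  \label{eq:decay}
  |\psi(\mathbf x)|\le ce^{-\lambda|\mathbf x|},\qquad\mathbf x\in\R^{3N}.
\end{equation}
Put $\Omega=\R^3\setminus\{R_1,\dots,R_L\}$ and
$D=\{(x,x)\,|\,x\in\R^3\}$.

\begin{thm}
\label{thm:main}
If $\psi$ satisfies \eqref{eq:eigen} and \eqref{eq:decay}, then
\begin{equation}
  \label{eq:smooth}
  \rho,\,n\in C^\infty(\Omega),\qquad
  \rho_2,\,\gamma_1\in C^\infty\big((\Omega\times\Omega)\setminus D\big).
\end{equation}
Moreover, for each $\alpha\in\N^3$ and $\epsilon>0$ there is a constant $C$
such that
\begin{equation}
  \label{eq:rho_decay}
  |\partial^\alpha\rho(x)|\le Ce^{-(2\lambda-\epsilon)|x|}
  \quad\text{whenever}\quad |x|>1+\max_l|R_l| .
\end{equation}
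\end{thm}

This is the main theorem of \cite{FHHS1}, with two changes. The rate in
\eqref{eq:rho_decay} is better than the rate $\lambda-\epsilon$ stated
there. On the other hand, \cite{FHHS1} asserts that $\gamma_1$ is smooth on
all of $\Omega\times\Omega$, diagonal included. \emph{That assertion is
false unless $N=1$}, and no point of $D$ can be restored:

\begin{prop}
\label{prop:diagonal}
Let $\psi$ be as in Theorem~\ref{thm:main}. If $N=1$, then
$\gamma_1\in C^\infty(\Omega\times\Omega)$. If $N\ge2$ and $a\in\Omega$,
then $\gamma_1$ is not $C^\infty$ in any neighbourhood of $(a,a)$.
\end{prop}

\begin{remark}
  It is known that $\gamma_1$ is singular on the diagonal.
  Cioslowski~\cite{Cios} predicted a cusp of fifth order, and Hearnshaw and
  Sobolev~\cite{HS} argued that smoothness is incompatible with the
  eigenvalue asymptotics of Sobolev~\cite{Sob}. Jecko and No\^us~\cite{JN2}
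  gave a direct proof for the $(N-1)$-electron density matrix. We prove
  Proposition~\ref{prop:diagonal} in Section~\ref{sec:diagonal} only to
  show that nothing true has been lost from the statement in \cite{FHHS1}.
  The proof of Theorem~\ref{thm:main} does not depend on it.
\end{remark}

\section{Regularity of eigenfunctions along vector fields.}

Let $C_b^\infty$ denote the smooth functions that are bounded together with
all their derivatives. Put
\[
  Q=\sum_{j,l}\frac1{|x_j-R_l|}+\sum_{i<j}\frac1{|x_i-x_j|}
  \in L^2_{\mathrm{loc}}(\R^{3N}),
\]
and let $S$ be the set where one of the denominators vanishes. We recall
two standard facts. Hardy's inequality $\|f/|x|\|_2\le2\|\nabla f\|_2$ in
$\R^3$, applied to each term of $Q$, gives
\begin{equation}
  \label{eq:hardy}
  \|Qu\|_2\le C\|\nabla u\|_2,\qquad u\in W^{1,2}(\R^{3N}),
\end{equation}
and Plancherel's theorem gives
\begin{equation}
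  \label{eq:elliptic}
  u,\,\Delta u\in L^2(\R^{3N})\quad\Longrightarrow\quad
  u\in W^{2,2}(\R^{3N}).
\end{equation}

\begin{defn}
  A vector field $v\in C_b^\infty(\R^3;\R^3)$ is \emph{admissible} if
  $v(R_l)=0$ for all $l$. For such $v$ we set
  \[
    X_v=\sum_{j=1}^Nv(x_j)\cdot\nabla_j .
  \]
  From now on $v,v_1,v_2,\dots$ denote admissible fields.
\end{defn}

The regularity of $\psi$ that we need is the following.

\begin{lemma}
\label{lem:psi}
For all $k\ge0$ and all $v_1,\dots,v_k$,
\[
  X_{v_1}\cdots X_{v_k}\psi\in W^{2,2}(\R^{3N}).
\]
\end{lemma}

\begin{remark}
  The idea of differentiating along the singularities of $V$ comes from
  \cite{FHHS1}, and an induction based on \eqref{eq:hardy} and
  \eqref{eq:elliptic} is used in \cite{FHHS2} for localised cluster
  derivatives. The operator $X_v$ is the generator of Hunziker's
  distortion, and the bound in Lemma~\ref{lem:V} below is the infinitesimal
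  form of the cancellation used in \cite{Hunziker,KMSW,Jecko}. Iterating
  tangent vector fields is a familiar device from the theory of conormal
  distributions, though we use no result of that theory.
\end{remark}

We first show that $X_v$ does not make the potential more singular.

\begin{lemma}
\label{lem:V}
Let $U=X_{v_1}\cdots X_{v_k}V$, $k\ge0$, computed pointwise outside $S$.
Then $|U|\le CQ$, and for $u\in W^{1,2}(\R^{3N})$ we have, as distributions
on $\R^{3N}$,
\begin{equation}
  \label{eq:leibniz}
  X_v(Uu)=(X_vU)u+UX_vu .
\end{equation}
\end{lemma}

\begin{proof}
Let $K(x)=1/|x|$. Each term of $V$ is a multiple of $K(x-y)$, where $(x,y)$
is $(x_i,x_j)$ or $(x_j,R_l)$. On functions of $(x,y)$ the operator $X_v$
acts as $v(x)\cdot\nabla_x+v(y)\cdot\nabla_y$; in the second case this is
because $v(R_l)=0$. Thus
\begin{align*}
  X_v\big[(\partial^\alpha K)(x-y)\big]
    &=(\nabla\partial^\alpha K)(x-y)\cdot\big(v(x)-v(y)\big),\\
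  X_v\big[b(x)-b(y)\big]&=(v\cdot\nabla b)(x)-(v\cdot\nabla b)(y).
\end{align*}
By induction on $k$, $U$ is therefore a linear combination of products
\[
  (\partial^\alpha K)(x-y)\prod_{s=1}^{|\alpha|}\big(b_s(x)-b_s(y)\big),
  \qquad b_s\in C_b^\infty(\R^3).
\]
Since $\partial^\alpha K$ is homogeneous of degree $-1-|\alpha|$ and the
$b_s$ are Lipschitz, such a product is bounded by $C|x-y|^{-1}$ and its
gradient by $C|x-y|^{-2}$. Hence $|U|\le CQ$ and $|\nabla U|\le CQ^2$.

In particular $U$ and $\nabla U$ are locally integrable. As $S$ is a finite
union of affine subspaces of codimension three, almost every line parallel
to a given coordinate axis misses $S$. Integration by parts along these
lines shows that $\nabla U$ is also the distributional gradient of $U$.
This gives \eqref{eq:leibniz} for $u\in C_0^\infty(\R^{3N})$. The general
case follows by density, because $U,X_vU\in L^2_{\mathrm{loc}}$.
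\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:psi}]
Let $\mathcal A$ be the space of operators $A=P+U$, where $P$ is a
differential operator of order at most two with coefficients in
$C_b^\infty(\R^{3N})$, and $U$ is a linear combination of the functions in
Lemma~\ref{lem:V}. It contains $H-E$. By \eqref{eq:hardy}, each
$A\in\mathcal A$ maps $W^{2,2}$ into $L^2$. The commutator $[X_v,P]$ has
order at most two, so \eqref{eq:leibniz} gives, for $u\in W^{2,2}$, the
distributional identity
\begin{equation}
  \label{eq:commutator}
  X_vAu=AX_vu+A'u,\qquad A'=[X_v,P]+(X_vU)\in\mathcal A .
\end{equation}

Let $\Psi_k$ be the linear span of all $X_{v_1}\cdots X_{v_s}\psi$ with
$0\le s\le k$, and let $\Psi_{-1}=\{0\}$. We prove the following by
induction on $k\ge0$.

\begin{statement}
  Every $u\in\Psi_k$ belongs to $W^{2,2}$, and $(H-E)u$ is a finite sum
  $\sum_iA_iu_i$ with $A_i\in\mathcal A$ and $u_i\in\Psi_{k-1}$.
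\end{statement}

For $k=0$ this is \eqref{eq:eigen}. Assume it for $k$, and let
$u\in\Psi_k$. Applying $X_v$ to $(H-E)u=\sum_iA_iu_i$ and using
\eqref{eq:commutator} on both sides, we get
\[
  (H-E)X_vu=\sum_i\big(A_iX_vu_i+A_i'u_i\big)-(H-E)'u .
\]
Since $X_vu_i$, $u_i$ and $u$ lie in $\Psi_k\subset W^{2,2}$, the right
side has the required form and belongs to $L^2$. Also $X_vu\in W^{1,2}$, so
$(V-E)X_vu\in L^2$ by \eqref{eq:hardy}. Therefore $\Delta X_vu\in L^2$, and
$X_vu\in W^{2,2}$ by \eqref{eq:elliptic}. As $\Psi_{k+1}$ is spanned by
$\Psi_k$ and the functions $X_vu$, the induction is complete.
\end{proof}

\section{The proof of Theorem~\ref{thm:main}}

Permuting the electrons preserves \eqref{eq:eigen} and \eqref{eq:decay}, so
it suffices to treat one term of each sum in \eqref{eq:densities}. Define
\begin{align*}
  B_1(u,w)(x,x')&=\int u(x,z)\,w(x',z)\,dz, & z&=(x_2,\dots,x_N),\\
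  B_2(u,w)(x,x')&=\int u(x,x',z)\,w(x,x',z)\,dz, & z&=(x_3,\dots,x_N).
\end{align*}
If there are no variables $z$ the integral sign is omitted, and for $N=1$
only $B_1$ occurs. For $p=1,2$ put
\[
  G_p=B_p(\psi,\psi),\qquad g_p(x)=G_p(x,x).
\]
Then $G_1,g_1,G_2,g_2$ are the first terms of $\gamma_1,\rho,\rho_2,n$,
respectively. They are continuous by \eqref{eq:decay} and dominated
convergence. By Sobolev's embedding theorem, each of them is smooth on any
open set where all its distributional derivatives are locally integrable.

\medskip
\noindent\emph{Differentiating the integrals.}
Let
\[
  Y_v=v(x)\cdot\nabla_x+v(x')\cdot\nabla_{x'},\qquad
  d_v=\sum_{j>p}(\operatorname{div}v)(x_j).
\]
We claim that for $u,w\in W^{1,2}(\R^{3N})$, as distributions on $\R^6$,
\begin{equation}
  \label{eq:parts}
  Y_vB_p(u,w)=B_p(X_vu+d_vu,\,w)+B_p(u,\,X_vw).
\end{equation}
Indeed, let $u,w\in C_0^\infty$, and let $f(x,x',z)$ be the integrand of
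$B_p(u,w)$. By the product rule and integration by parts in $z$,
\begin{align*}
  B_p(X_vu,w)+B_p(u,X_vw)
  &=\int\Big(Y_v+\sum_{j>p}v(x_j)\cdot\nabla_j\Big)f\,dz\\
  &=Y_v\int f\,dz-\int d_vf\,dz,
\end{align*}
which is \eqref{eq:parts}. It extends to $W^{1,2}$ by density, since
$\|B_1(u,w)\|_2$ and $\|B_2(u,w)\|_1$ are at most $\|u\|_2\|w\|_2$ by the
Cauchy--Schwarz inequality.

Let $\mathcal M$ be the linear span of the functions
$b\,X_{v_1}\cdots X_{v_k}\psi$ with $k\geq0$ and
$b\in C_b^\infty(\R^{3N})$. This space contains $\psi$, is invariant under
$X_v$ and under multiplication by $d_v$, and lies in $W^{2,2}$ by
Lemma~\ref{lem:psi}. We may therefore iterate \eqref{eq:parts}, and we find
that $Y_{v_1}\cdots Y_{v_k}G_p$ is a finite sum of functions $B_p(u,w)$
with $u,w\in W^{2,2}$.

For $u\in W^{2,2}(\R^{3N})$ the function
\[
  u^*(x_2,\dots,x_N)=\|u(\,\cdot\,,x_2,\dots,x_N)\|_{W^{2,2}(\R^3)}
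\]
is square integrable. Since $W^{2,2}(\R^3)\subset L^\infty(\R^3)$, we have
$|u|\le Cu^*$ almost everywhere. Hence
\[
  |B_1(u,w)|\le C\|u^*\|_2\|w^*\|_2,\qquad
  |B_2(u,w)(x,x')|\le C\int(u^*w^*)(x',z)\,dz .
\]
We conclude that
\begin{equation}
  \label{eq:key}
  |Y_{v_1}\cdots Y_{v_k}G_p(x,x')|\le m(x')
  \quad\text{almost everywhere in }\R^6,
\end{equation}
where $m$, which depends on $v_1,\dots,v_k$, is constant for $p=1$ and
belongs to $L^1(\R^3)$ for $p=2$. It remains to choose the fields.

\medskip
\noindent\emph{Smoothness of $\gamma_1$ and $\rho_2$.}
Let $e_1,e_2,e_3$ be the standard basis of $\R^3$, and let $a,a'\in\Omega$
be distinct. There is an admissible $v$ equal to $e_i$ near $a$ and to $0$
near $a'$, and then $Y_v=e_i\cdot\nabla_x$ near $(a,a')$. Exchanging the
roles of $a$ and $a'$ gives $e_i\cdot\nabla_{x'}$. By \eqref{eq:key} for
these six fields, all derivatives of $G_p$ are integrable on a fixed
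neighbourhood of $(a,a')$. So $G_p$ is smooth there.

\medskip
\noindent\emph{Smoothness of $\rho$ and $n$.}
For $r>0$ let $\Omega_r=\{x\,|\,\min_l|x-R_l|>r\}$, and take admissible
fields equal to $e_1,e_2,e_3$ on $\Omega_r$. For each $\alpha\in\N^3$,
\eqref{eq:key} gives
\[
  |(\partial_x+\partial_{x'})^\alpha G_p(x,x')|\le m(x')
  \quad\text{almost everywhere in }\Omega_r\times\Omega_r .
\]
Test this against $\eta(x-x')\varphi(x')$, where
$\varphi\in C_0^\infty(\Omega_r)$, and $\eta\in C_0^\infty(\R^3)$ is
non-negative, has integral one, and is supported close enough to $0$. Since
$\partial_x+\partial_{x'}$ annihilates $\eta(x-x')$, we obtain
\[
  \Big|\iint G_p(x,x')\,\eta(x-x')\,\partial^\alpha\varphi(x')\,dx\,dx'\Big|
  \le\int m|\varphi| .
\]
Let the support of $\eta$ shrink to $\{0\}$. As $G_p$ is continuous,
\[
  \Big|\int g_p\,\partial^\alpha\varphi\Big|\le\int m|\varphi|,
  \qquad\varphi\in C_0^\infty(\Omega_r).
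\]
By the duality of $L^1(m\,dx)$ and $L^\infty(m\,dx)$, the distribution
$\partial^\alpha g_p$ is a function on $\Omega_r$ with
$|\partial^\alpha g_p|\le m$. Since $\alpha$ and $r$ are arbitrary,
$g_p\in C^\infty(\Omega)$, and \eqref{eq:smooth} is proved. We have also
shown that every derivative of $g_1$ is bounded on $\Omega_r$.

\medskip
\noindent\emph{Exponential decay.}
We interpolate, as in the Landau--Kolmogorov inequality, between these
bounds and the decay of $g_1$ itself. Fix $0<\mu<2\lambda$ and an integer
$k>|\alpha|$. By \eqref{eq:decay},
\[
  0\le g_1(x)\le c^2e^{-\mu|x|}\int e^{-(2\lambda-\mu)|z|}\,dz
  =Ce^{-\mu|x|},\qquad x\in\R^3 .
\]
Let $|x|>1+\max_l|R_l|$ and $0<t\le\frac12$. The closed ball of radius $t$
about $x$ lies in $\Omega_{1/2}$, so Taylor's formula gives, for $|y|\le1$,
\[
  \Big|\sum_{|\beta|<k}\frac{t^{|\beta|}\partial^\beta g_1(x)}{\beta!}\,
  y^\beta\Big|\le g_1(x+ty)+Ct^k\le C\big(e^{-\mu|x|}+t^k\big),
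\]
with $C$ independent of $x$ and $t$. All norms on the polynomials in $y$ of
degree less than $k$ are equivalent, so each coefficient on the left obeys
a bound of the same form. Choosing $t=\frac12e^{-\mu|x|/k}$, we get
\[
  |\partial^\alpha g_1(x)|\le Ce^{-\mu(1-|\alpha|/k)|x|}.
\]
For $\mu$ close to $2\lambda$ and $k$ large this yields
\eqref{eq:rho_decay}, and Theorem~\ref{thm:main} is proved.
\qed

\section{The proof of Proposition~\ref{prop:diagonal}}
\label{sec:diagonal}

If $N=1$, Lemma~\ref{lem:psi} shows that $\psi\in C^\infty(\Omega)$, so
$\gamma_1(x,x')=\psi(x)\psi(x')$ is smooth on $\Omega\times\Omega$.

For $N\ge2$ we use the strong unique continuation theorem of
Garrigue~\cite[Corollary~1.2]{Garrigue}, in the following form.

\begin{prop}
\label{prop:ucp}
Let $V_1,V_2\in L^q_{\mathrm{loc}}(\R^3)$ be real, with $q>2$ and $V_2$
even, and let $u\in W^{2,2}_{\mathrm{loc}}(\R^{3N})$ solve
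\[
  \Big(-\Delta+\sum_jV_1(x_j)+\sum_{i<j}V_2(x_i-x_j)\Big)u=0 .
\]
If there is a point $\mathbf x^0$ such that
$\int_{|\mathbf x-\mathbf x^0|<r}|u|^2=O(r^k)$ as $r\to0$ for every $k$,
then $u=0$.
\end{prop}

This applies to \eqref{eq:eigen} with any $q\in(2,3)$, the constant $-E/N$
being included in $V_1$.

Suppose that $\gamma_1$ is smooth near $(a,a)$. Choose
$\chi\in C_0^\infty(\R^3)$ with $0\le\chi\le1$ and $\chi=1$ near $a$, such
that $\Gamma(x,x')=\chi(x)\chi(x')\gamma_1(x,x')$ belongs to
$C_0^\infty(\R^6)$. Put $\phi=\psi\prod_j\chi(x_j)$, and let $\mathcal F$
denote the unitary Fourier transform. For each $j$, Plancherel's theorem in
the variables other than $x_j$ gives
\begin{align*}
  \int|\mathcal F\phi(\xi_1,\dots,\xi_N)|^2\,d\hat\xi_j
  &\le(2\pi)^{-3}\sum_{s=1}^N\int\Big|\int e^{-ix\cdot\xi_j}
     \chi(x)\psi_s(x)\,dx\Big|^2d\hat x_s\\
  &=\mathcal F\Gamma(\xi_j,-\xi_j);
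\end{align*}
in fact the term $s=j$ alone bounds the left side. The last expression
decays faster than any power of $|\xi_j|$. Hence
$|\xi_j|^k\mathcal F\phi\in L^2$ for all $j$ and $k$. Thus $\phi$ is
smooth, and so $\psi$ is smooth in a neighbourhood of $(a,\dots,a)$.

In this neighbourhood pick a point $\mathbf x^0$ with $x_1^0=x_2^0$ near
which $\tilde V=V-|x_1-x_2|^{-1}$ is smooth. There \eqref{eq:eigen} reads
\[
  \psi=|x_1-x_2|\,f,\qquad f=\Delta\psi+(E-\tilde V)\psi\in C^\infty .
\]
Given $\omega=(\omega_1,\dots,\omega_N)\in\R^{3N}$, put
$h(t)=t\,|\omega_1-\omega_2|\,f(\mathbf x^0+t\omega)$. Both $h(t)$ and
$\psi(\mathbf x^0+t\omega)$ are smooth near $t=0$, and the latter equals
$h(t)$ for $t>0$ and $-h(t)$ for $t<0$. All its derivatives at $t=0$
therefore vanish. Since $\omega$ is arbitrary, the Taylor series of $\psi$
at $\mathbf x^0$ is zero. Proposition~\ref{prop:ucp} now gives $\psi=0$, a
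contradiction.
\qed

\end{document}
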